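# Principal Component Analysis with Unknown Trends and Unrestricted Serial Dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows how to recover the shocks common to a large panel when each series has its own unknown form of nonstationarity and the idiosyncratic errors need not be weakly dependent over time. One additional regression, applied to univariate forecast errors before principal components are calculated, gives consistent estimates of the number of shocks, the shocks, and their impulse responses, with no restriction on $N/T$. Under a standard invertibility condition the mean squared error is, up to logarithms, $1/N+1/T$ for the impulse responses and $1/N+1/\sqrt T$ for the shocks. We prove that no estimator can improve on the second rate.

## 1 Introduction

Economists use principal component analysis (PCA) to find the few shocks that move a large number of time series together. The theory behind this practice assumes that every series has been transformed correctly and that the remaining idiosyncratic errors are weakly dependent over time (Stock and Watson, 2002; Bai and Ng, 2002). When the errors are too persistent, PCA reports strong factors in series that are in fact independent (Onatski and Wang, 2021).

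Hamilton, Ma and Xi (2026), hereafter HMX, automate the transformation. Following Hamilton (2018), they regress each series on its own lags and apply PCA to the residuals. They prove consistency for a mix of $I(0)$ and $I(1)$ linear processes when $N\log^{12}(N)/T\to0$.

Two questions remain that an extension to further unit roots would not settle. The first is what the components measure. HMX postulate a factor structure for the forecast errors. But filtering each series differently changes the factors, which in general mix current and past shocks with weights that depend on the idiosyncratic noise.

The second is whether the components are real. HMX assume that the idiosyncratic forecast errors have summable autocovariances. Like the absence of a unit root, this is a claim about the infinite past that no finite sample can confirm. If it fails, spurious factors can return.

This paper answers both questions. We suppose only that *some* unknown lag polynomial, different for each series, turns the panel into an invertible dynamic factor model. The errors may have any stationary autocovariances, and need not be mixing or ergodic. We average the hat matrices of the $N$ forecasting regressions, use the average to remove whatever the panel's past can forecast, and then apply PCA. This recovers the number of shocks, the shocks, their impulse responses, and the common cycle of each series. The main theorem gives rates that are uniform over transformations and error processes. A lower bound shows that the rate for the shocks is optimal up to a factor $\sqrt{\log T}$.

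Stock and Watson (2005), Amengual and Watson (2007), Bai and Ng (2007), and Breitung and Pigorsch (2013) also isolate shocks as the unforecastable part of the common variation. They start from consistently estimated static factors, which are not available here. Forni et al. (2017) allow series-specific dynamics in stationary panels. Bai and Ng (2004) and Barigozzi, Lippi and Luciani (2021) handle $I(1)$ errors by differencing, and Ergemen (2023) considers fractional integration. Ammon, Hartl and Tschernig (2026) and Wen and Hurvich (2026) allow unknown long memory in the common component, with short memory in the errors. All of this work restricts the serial dependence of the errors, by summability conditions or by a model for their memory. To our knowledge, the results below are the first that need neither such a restriction nor knowledge of the transformations.

Section 2 states the model and Section 3 describes the procedure. Section 4 gives the main theorem and Section 5 the lower bound. Section 6 uses the same reasoning to bound spurious factors in finite samples. Proofs are in Appendix A.

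## 2 Common shocks in a panel with unknown transformations

We observe $y_{it}$ for $i=1,\dots,N$ and $t=1-p,\dots,T+h-1$. The model is

$$\phi_i(L)y_{it}=\mu_i+x_{it},\qquad x_{it}=\sum_{l=0}^\infty\beta_{il}'f_{t-l}+v_{it},\tag{1}$$

where $\phi_i(L)=1-\phi_{i1}L-\dots-\phi_{is}L^s$ and $f_t$ is a vector of $q\ge0$ common shocks. The coefficients are nonrandom, and neither they nor $q$ are known. Choosing between levels, first differences and second differences, as in McCracken and Ng (2016), amounts to specifying $\phi_i$.

The impulse responses $\theta_{ik}$ and the common cycle $\chi_{it}$ are defined by

$$\sum_{k\ge0}\theta_{ik}L^k=\frac{\sum_{l\ge0}\beta_{il}L^l}{\phi_i(L)},\qquad \chi_{it}=\sum_{k=0}^{h-1}\theta_{ik}'f_{t-k}.$$

Thus $\chi_{it}$ is the part of $y_{it}$ caused by the common shocks of the last $h$ periods. Applying a further difference to (1) changes $x_{it}$ and its static factors. It does not change $f_t$, $\theta_{ik}$ or $\chi_{it}$, which is why we take these as the objects of interest.

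### 2.1 Assumed structure

The constants $q$, $h$ and $M\ge1$ are fixed. Everything else may change with $N$ and $T$, which tend to infinity at arbitrary relative rates. The number of lags satisfies $p\ge2s\ge2$ and

$$\eta=\sqrt{p\log (T)/T}\to0 .$$

Approximation errors are measured by a sequence $\varepsilon\to0$ with $\varepsilon^2\ge1/N+1/T$. In the leading case this is an equality. We write $\|\cdot\|$ for the Euclidean or spectral norm and $\|\cdot\|_F$ for the Frobenius norm. Bounds hold for all series and dates unless stated otherwise.

**Assumption 1 (transformations).** $|\mu_i|+\sum_j|\phi_{ij}|\le M$ and $Ey_{it}^2\le T^M$.

This holds if the $\phi_i$ have bounded degree and no zeros inside the unit circle, and if $\mu_i$ and the second moments of $x_{it}$ and of the initial values are bounded. It therefore covers any fixed order of integration, near unit roots, seasonal roots at unknown frequencies, and polynomial and sinusoidal trends.

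**Assumption 2 (common shocks).** Let $\mathcal F_t$ be generated by the shocks and observations through date $t$ and by the errors $v$ at all dates.

(i) $E(f_t|\mathcal F_{t-1})=0$, $E(\|f_t\|^2|\mathcal F_{t-1})\le M$, and $E\|T^{-1}\sum_{t=1}^Tf_tf_t'-I_q\|^2\le M/T$.

(ii) $\|\beta_{il}\|\le b_l$, where $\sum_{l\ge0}b_l\le M$ and $\sum_{l\ge s}b_l\le M\varepsilon$.

(iii) The eigenvalues of $N^{-1}\sum_i\beta_{i0}\beta_{i0}'$ are at least $1/M$.

(iv) There are nonrandom matrices $\gamma_i$ such that $g_{it}=\gamma_i(1,y_{it},\dots,y_{i,t-s})'$ satisfies, for $1-s\le t<T$,

$$E\Big\|f_t-\frac1N\sum_ig_{it}\Big\|^2\le M\varepsilon^2,\qquad \frac1N\sum_i\big(E\|g_{it}\|^2+\|\gamma_i\|_F^2\big)\le M\Big(1+\frac{\varepsilon^2}{\eta}\Big).$$

Condition (iii) says that the shocks are pervasive on impact. Condition (iv) is invertibility: some average of current and past data would reveal $f_t$, if we knew the weights. HMX do not need conditions like (i) and (iv), because they do not seek to identify shocks.

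**Assumption 3 (idiosyncratic errors).** $Ev_{it}=0$, $Ev_{it}^4\le M$, and

(i) $N^{-1}\sum_iE(v_{it}v_{it'})=c(t-t')+\tilde c(t,t')$, where $c$ is an arbitrary function and $\sum_{t'}|\tilde c(t,t')|\le M$;

(ii) $N^{-1}\sum_{i,j}|E(v_{it}v_{jt})|\le M$;

(iii) $N^{-1}\sum_{i,j}|\mathrm{cov}(v_{it}v_{it'},v_{jt}v_{jt'})|\le M$.

Conditions (ii) and (iii) are the cross-sectional restrictions of Stock and Watson (2002) and HMX. Their restriction on serial dependence is the special case $c=0$ of (i). Leaving $c$ free admits every covariance-stationary error, including long memory at any frequency and cycles that never die out.

### 2.2 Models that satisfy the assumptions

**Proposition 1.** *Let Assumptions 1, 2(i) and 3 hold, with $Ef_tf_t'=I_q$ and with the $\phi_i$ of bounded degree. Suppose $x_{it}=\lambda_i'\Phi_t+v_{it}$, where the $\lambda_i$ are bounded and $N^{-1}\sum_i\lambda_i\lambda_i'$ has eigenvalues bounded away from zero. Suppose $\Phi_t=C(L)f_t$ for a fixed, absolutely summable $C(L)$ with $C(0)$ of rank $q$. Take $p=\lceil\log^2T\rceil$.*

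*(i) If $A(L)\Phi_t=C(0)f_t$ is a stable finite-order VAR, then Assumption 2 holds for some $M$ with $\varepsilon^2=1/N+1/T$.*

*(ii) If $f_t$ merely lies in the closed linear span of $\Phi_t,\Phi_{t-1},\dots$, then Assumption 2 holds for some $M$ and some $\varepsilon\to0$.*

Case (i) is the usual dynamic factor model, observed before the unknown transformations have been applied. Case (ii) allows the moving-average unit roots that arise when cointegrated factors are differenced. Assumption 2 itself does not require a finite number of static factors.

## 3 Removing the forecastable components

Two examples show why PCA on univariate forecast errors is not enough.

First, let $y_{it}=\Phi_t+v_{it}$, with $\Phi_t=0.5\Phi_{t-1}+f_t$ and white noise errors of equal variance. The population coefficient $\alpha$ on one own lag is below $0.5$. The common factor in the forecast errors is then $f_t+(0.5-\alpha)\Phi_{t-1}$, which depends on the variance of the noise.

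Second, let $y_{it}=\sum_{j=1}^J(a_{ij}\cos\omega_jt+b_{ij}\sin\omega_jt)$, with $J>p$ distinct frequencies in $(0,\pi)$ and independent $N(0,1)$ coefficients. The series are stationary and mutually independent. Yet all the residual vectors lie in one space of dimension $2J+1$. The first principal component therefore explains at least $1/(2J+1)$ of their variance, however large the sample.

Our procedure has three steps.

**Step 1: univariate forecasts.** Let $Z_i$ have rows $(1,y_{i,t-1},\dots,y_{i,t-p})$ for $t=1,\dots,T$. For $k=0,\dots,h-1$ compute

$$H_i=Z_i(Z_i'Z_i+I)^{-1}Z_i',\qquad \hat c_i^{(k)}=(I_T-H_i)(y_{i,1+k},\dots,y_{i,T+k})'.$$

These are the $(k+1)$-step residuals of HMX, except that adding $I$ to $Z_i'Z_i$ spares us a rank condition.

**Step 2: a common adjustment.** Compute

$$K=\frac1N\sum_iH_i,\qquad W=(I_T+K/\eta)^{-1},\qquad \hat e_i^{(k)}=W\hat c_i^{(k)}.\tag{2}$$

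The matrix $W$ forms the residuals from a ridge regression on the lags of all the series, after each series' lags have been approximately orthonormalized. Averages of projection matrices go back to Carroll (1968).

**Step 3: principal components.** Let $\hat q$ be the number of eigenvalues of $(NT)^{-1}\sum_i\hat e_i^{(0)}\hat e_i^{(0)\prime}$ that exceed a threshold $\zeta$. Let $U$ contain the corresponding orthonormal eigenvectors, and set

$$(\hat f_1,\dots,\hat f_T)'=\sqrt T\,U,\qquad \hat\theta_{ik}=\frac1T\sum_{t=1}^T\hat f_t\hat e_{it}^{(k)},\qquad \hat\chi_{it}=\sum_{k=0}^{h-1}\hat\theta_{ik}'\hat f_{t-k}.$$

The estimate $\hat\theta_{ik}$ is a local projection in the sense of Jordà (2005).

## 4 Principal component analysis of the adjusted forecast errors

We first explain why the procedure works. The matrix $K$ is large in directions that lie close to the lags of many series, and $W$ suppresses those directions. Apart from the current shock, a one-step forecast error contains own lags, past shocks, and the idiosyncratic error. Own lags are represented in $K$ by construction, and past shocks are represented by invertibility.

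The difficulty is the idiosyncratic error. Its $T\times T$ covariance matrix can have eigenvalues of order $T$, and these are the spurious factors. But by stationarity, the errors at dates $1,\dots,T$ have the same covariance matrix as the errors at dates $0,\dots,T-1$. By (1), the lagged errors are combinations of own lags and past shocks. So every spurious direction is already represented in $K$, although we never estimate $v_{it}$ or $\phi_i$. Only the new common shock survives.

**Theorem 1.** *Let Assumptions 1–3 hold, and let the threshold satisfy $\zeta\le1/(2M)$ and $(\varepsilon+\sqrt\eta)/\zeta\to0$. Then there is a random orthogonal matrix $R$ such that, for each $k<h$:*

*(i) $\mathrm{Prob}(\hat q=q)\to1$.*

*(ii) $T^{-1}\sum_{t=1}^T\|\hat f_t-Rf_t\|^2=O_p(\varepsilon^2+\eta)$.*

*(iii) $N^{-1}\sum_i\|\hat\theta_{ik}-R\theta_{ik}\|^2=O_p(\varepsilon^2+\eta)$, and the same bound holds for any single prespecified series. If in addition $E\exp(|v_{it}|/M)\le M$, then*

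$$\frac1N\sum_i\|\hat\theta_{ik}-R\theta_{ik}\|^2=O_p\Big(\varepsilon^2+\frac{p\log^3T}{T}\Big).$$

*(iv) $(NT)^{-1}\sum_i\sum_{t=h}^T(\hat\chi_{it}-\chi_{it})^2=O_p(\varepsilon^2+\eta)$.*

The theorem holds along every sequence of models satisfying the assumptions, so its conclusions are uniform over them. The rotation $R$ is the usual indeterminacy of reduced-form shocks.

In the leading case $\varepsilon^2=1/N+1/T$, one can take $\zeta=(1/N+\eta)^{1/4}$. With light-tailed errors and $p$ as in Proposition 1, the impulse responses then attain the rate $1/N+1/T$ up to logarithms. This is the rate familiar from correctly transformed, weakly dependent panels. With $q=0$, part (i) says that the procedure finds no factors in independent series, whether they are random walks, $I(2)$ processes, or the cycles of Section 3.

## 5 The best attainable rate

For fixed $p$ in the leading case, Theorem 1 estimates the shocks at the rate $1/N+\sqrt{\log (T)/T}$. The next result shows that the square root belongs to the problem and not to our method.

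**Theorem 2.** *There are constants $M$, $T_0$ and $c_0>0$ with the following property. Let $T\ge T_0$, $N\ge1$, $10\le p\le T$ and $h\le T$. For every estimator $(\tilde f_1,\dots,\tilde f_T)$ there is a model satisfying the bounds in Assumptions 1–3, with $q=1$, $s=5$ and $\varepsilon^2=1/N+1/T$, under which*

$$\mathrm{Prob}\Big\{\min_{R=\pm1}\frac1T\sum_{t=1}^T(\tilde f_t-Rf_t)^2\ge c_0\Big(\frac1N+\frac1{\sqrt T}\Big)\Big\}\ge\frac12 .$$

*In this model the shocks are i.i.d. Gaussian. The errors are covariance stationary, are independent across series and of the shocks, and satisfy $E\exp(|v_{it}|/M)\le M$.*

To see the source of the difficulty, suppose a few series display a wave at some frequency. The waves may be deterministic trends. They may instead be rare realizations of a zero-mean error, in which case all the other series carry a small offsetting wave that looks like part of the common shock. The proof places this ambiguity at about $\sqrt T$ frequencies, in such a way that no number of additional series resolves it. The errors it uses are neither ergodic nor strictly stationary, so faster rates may be possible in narrower classes.

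## 6 A finite-sample bound on spurious factors

Comparing a sample with its own lag also yields an exact result for the OLS regressions of HMX. Shift invariance has been used before to test independence (Harris, 2020), but the following inequality appears to be new.

Let $a(L)$ be a known lag polynomial with $a(0)=1$. For $p=0,1,\dots$, regress $y_{it}$, $t=1,\dots,T$, on $y_{i,t-h},\dots,y_{i,t-h-p+1}$ and on the deterministic sequences annihilated by $a(L)$. Let $u_{ip}$ be the residual vector scaled to unit length, or zero if the residual vanishes. The choice $a(L)=1-L$ gives the regression of HMX and covers both stationary and $I(1)$ series.

**Theorem 3.** *If $a(L)y_{it}$, $t\in\mathbb Z$, is strictly stationary, then for every $T$,*

$$\sum_{p=0}^\infty E(u_{ip}u_{ip}')\preceq hI_T .$$

*If this holds for $N$ independent series, then for every $P\ge1$ and $\alpha\in(0,1)$, the largest eigenvalue of $(NP)^{-1}\sum_i\sum_{p<P}u_{ip}u_{ip}'$ exceeds $2h/P+\log(T/\alpha)/N$ with probability at most $\alpha$.*

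A given direction can be spurious at one lag order, but the total over all lag orders is bounded. Pooling over lag orders therefore gives a test of independence whose size is controlled without any moment or mixing condition. We make no claim about the power of this test.

## 7 Conclusion

The common shocks in a large panel can be recovered without knowing how to transform the series and without assuming that the errors are weakly dependent. Stationarity of the errors is enough, because it makes spurious factors forecastable. This generality costs at most logarithmic factors for the impulse responses, and an unavoidable term $T^{-1/2}$ for the shocks. We have not derived limiting distributions or examined the choice of $p$ and $\zeta$ in small samples.

## Appendix A. Proofs

### A.1 Proof of Theorem 1

Write $\mathrm{avg}_i$ for $N^{-1}\sum_i$ and $C$ for constants that depend only on $M$, $q$ and $h$. Put $\rho=\varepsilon+\sqrt\eta$. We may assume $\varepsilon\le1$ and $T^{-1/2}\le\eta\le1$.

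For a process $a_t$ let $a^{[j]}=T^{-1/2}(a_{1+j},\dots,a_{T+j})'$. Put $F_j=f^{[j]}$, so that $E\|F_j\|^2\le M$. For a vector or matrix $X$ with $T$ rows define

$$|X|_K=\|K^{1/2}X\|,\qquad \|X\|_*=\|X\|+\eta^{-1/2}|X|_K .$$

In bounds that involve a vector $u\in\mathbb R^T$, the $O_p$ factors do not depend on $u$.

An eigenvalue $\kappa\ge0$ of $K$ corresponds to the eigenvalue $w=\eta/(\eta+\kappa)$ of $W$. It satisfies $\kappa w^2\le\eta$ and $0\le1-w\le1-w^2\le\min(1,2\kappa/\eta)$. Hence, for $D=I-W$ or $D=I-W^2$,

$$\begin{gathered}\|WX\|\le\|X\|,\qquad |WX|_K\le\sqrt\eta\,\|X\|,\\ |DX|_K\le|X|_K,\qquad \|DX\|\le\|D^{1/2}X\|\le\sqrt{2/\eta}\,|X|_K.\end{gathered}\tag{A-1}$$

#### New shocks survive the adjustment

**Lemma 1.** *For $0\le m<h$ and every $i$, $E\,\mathrm{tr}(F_m'H_iF_m)\le C\eta^2$. Consequently $|F_m|_K=O_p(\eta)$ and $\|D^{1/2}F_m\|=O_p(\sqrt\eta)$.*

*Proof.* We use the recursion of Lai and Wei (1982). Let $z_t'$ be row $t$ of $Z_i$, and put $V_t=I+\sum_{j\le t}z_jz_j'$ and $S_t=\sum_{j\le t}z_jf_{j+m}'$. The variable $Y_t=\mathrm{tr}(S_t'V_t^{-1}S_t)$ is integrable, since it is at most $\sum_{j\le t}\|f_{j+m}\|^2$.

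The quantities $z_t$, $V_t$ and $S_{t-1}$ are $\mathcal F_{t+m-1}$-measurable, and $V_t\succeq V_{t-1}$. Assumption 2(i) therefore gives

$$E(Y_t|\mathcal F_{t+m-1})\le Y_{t-1}+Mz_t'V_t^{-1}z_t .$$

Moreover $z_t'V_t^{-1}z_t=1-\det V_{t-1}/\det V_t\le\log(\det V_t/\det V_{t-1})$. Summing over $t$ and using Jensen's inequality and Assumption 1,

$$EY_T\le M\,E\log\det V_T\le M(p+1)\log(1+T^{M+1})\le CT\eta^2 .$$

Since $Y_T=T\,\mathrm{tr}(F_m'H_iF_m)$, the first claim follows. The others follow by averaging over $i$ and applying (A-1). ∎

#### Decomposition of the forecast errors

Fix $k<h$ and write $1/\phi_i(L)=\sum_j\pi_{ij}L^j$. Iterating (1) gives

$$y_i^{[k]}=T^{-1/2}Z_i\alpha_i+w_i,\qquad w_i=\sum_{j=0}^k\pi_{ij}x_i^{[k-j]} .$$

The sum of absolute coefficients is submultiplicative for lag polynomials. So $\|\alpha_i\|$, $|\pi_{ij}|$ and $\|\theta_{ij}\|$ are at most $C$ for $j<h$. Separating the shocks dated $t$ or later, we obtain

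$$T^{-1/2}\hat c_i^{(k)}=\sum_{m=0}^kF_m\theta_{i,k-m}+n_i,\qquad n_i=n_i^f+n_i^v+n_i^z,\tag{A-2}$$

where

$$n_i^f=\sum_{l\ge1}F_{-l}\sum_{j=0}^k\pi_{ij}\beta_{i,l+k-j},\qquad n_i^v=\sum_{j=0}^k\pi_{ij}v_i^{[k-j]},$$

$$n_i^z=T^{-1/2}Z_i(Z_i'Z_i+I)^{-1}\alpha_i-H_iw_i .$$

Let $\mathcal N_k=N^{-1/2}(n_1,\dots,n_N)$ and $A=N^{-1/2}(\beta_{10},\dots,\beta_{N0})'$.

**Lemma 2.** *Let $B\ge1$ be any nonrandom sequence. Put $\tau^2=\sup_{i,t}E(v_{it}^2-B)_+$ and $\xi=\sqrt B\eta+\tau+\varepsilon$. For $0\le k,m<h$:*

*(a) $\|W\mathcal N_k\|=O_p(\sqrt{B\eta}+\tau+\sqrt\varepsilon)$;*

*(b) $\|W\mathcal N_0A\|=O_p(\rho)$;*

*(c) $\|\mathcal N_k'W^2F_m\|=O_p(\xi)$.*

*Proof.* We bound the three parts of $n_i$ in turn.

*Own lags.* By the Cauchy–Schwarz inequality, for all $u$ and $\gamma$,

$$(u'Z_i\gamma)^2\le u'H_iu\,(\|Z_i\gamma\|^2+\|\gamma\|^2).\tag{A-3}$$

Also $(u'H_iw_i)^2\le u'H_iu\,\|w_i\|^2$. Since $p\ge s+1$, equation (1) gives $x_i^{[-1]}=T^{-1/2}Z_i\gamma$ for some $\gamma$ with $\|\gamma\|\le C$. With $a_i=1+\sum_{j=-1}^{h-1}\|x_i^{[j]}\|^2$, it follows that

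$$(u'n_i^z)^2+(u'x_i^{[-1]})^2\le Ca_i\,u'H_iu.\tag{A-4}$$

Now $\|x_i^{[j]}\|\le\sum_lb_l\|F_{j-l}\|+\|v_i^{[j]}\|$, where the sum is $O_p(1)$ and does not depend on $i$. Thus $\mathrm{avg}_i\,a_i=O_p(1)$. Jensen's inequality gives $E(\|v_i^{[j]}\|^2-B)_+\le\tau^2$. Using $u'H_iu\le\|u\|^2$ for the excess over $B$,

$$\mathrm{avg}_i\,a_i\,u'H_iu\le O_p(1)\big(B|u|_K^2+\tau^2\|u\|^2\big).\tag{A-5}$$

*Past shocks.* Let $1\le l\le s$. Since $p\ge2s$, the columns of $g_i^{[-l]}$ are combinations of the columns of $Z_i$, with coefficients taken from $T^{-1/2}\gamma_i$. Apply (A-3) to each column, then the Cauchy–Schwarz inequality over $i$, and then Assumption 2(iv). This gives

$$\|F_{-l}'u\|\le X_l|u|_K+\tilde X_l\|u\|,\qquad EX_l^2\le M(1+\varepsilon^2/\eta),\quad E\tilde X_l^2\le M\varepsilon^2,$$

where $X_l$ and $\tilde X_l$ do not depend on $u$. For $l>s$ use $\|F_{-l}'u\|\le\|F_{-l}\|\|u\|$. The weights $\bar b_l=\sum_{j=-1}^{h-1}b_{l+j}$ satisfy $\sum_{l\ge1}\bar b_l\le C$ and $\sum_{l>s}\bar b_l\le C\varepsilon$. By Markov's inequality,

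$$\ell(u):=\sum_{l\ge1}\bar b_l\|F_{-l}'u\|\le O_p(1)\big(|u|_K+\varepsilon\|u\|_*\big).\tag{A-6}$$

For every $i$, we have $|u'n_i^f|\le C\ell(u)$ and $|u'(x_i^{[-1]}-v_i^{[-1]})|\le\ell(u)$.

*Idiosyncratic errors.* Let $\Gamma_j=\mathrm{avg}_i\,v_i^{[j]}v_i^{[j]\prime}$. Assumption 3(iii) gives $E\|\Gamma_j-E\Gamma_j\|_F^2\le M/N$. The function $c$ cancels in $E\Gamma_j-E\Gamma_{-1}$, leaving a symmetric matrix with absolute row sums at most $2M/T$. Hence $\|\Gamma_j-\Gamma_{-1}\|=O_p(\varepsilon)$, and for $0\le j<h$,

$$u'\Gamma_ju\le2\,\mathrm{avg}_i(u'x_i^{[-1]})^2+2\ell(u)^2+O_p(\varepsilon)\|u\|^2.$$

Since $\mathrm{avg}_i(u'n_i^v)^2\le C\sum_{j=0}^ku'\Gamma_ju$, combining this with (A-4)–(A-6) yields

$$\|\mathcal N_k'u\|\le O_p(1)\big\{\sqrt B|u|_K+(\tau+\sqrt\varepsilon)\|u\|+\varepsilon\|u\|_*\big\}.\tag{A-7}$$

*Part (a).* Take $u=Wu_0$ with $\|u_0\|=1$ in (A-7), and use (A-1).

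*Part (b).* We have $A'\mathcal N_0'u=\mathrm{avg}_i\,\beta_{i0}n_i'u$. The terms $n_i^f$ contribute at most $C\ell(u)$. By (A-4) and the Cauchy–Schwarz inequality, the terms $n_i^z$ contribute at most $C(\mathrm{avg}_i\,a_i)^{1/2}|u|_K$. For the remaining terms, Assumption 3(ii) gives $E\|\mathrm{avg}_i\,v_i^{[0]}\beta_{i0}'\|_F^2\le C/N$. Now take $u=Wu_0$.

*Part (c).* Write $W^2F_m=F_m-DF_m$ with $D=I-W^2$. By Lemma 1 and (A-1), $|DF_m|_K=O_p(\eta)$ and $\|DF_m\|_*=O_p(\sqrt\eta)$. Since $\sqrt{\varepsilon\eta}\le\varepsilon+\eta$, inequality (A-7) gives $\|\mathcal N_k'DF_m\|=O_p(\xi)$.

In $\mathcal N_k'F_m$, the terms $n_i^f$ and $n_i^z$ contribute $O_p(\xi)$, by (A-4)–(A-6) and Lemma 1. Finally, $F_m'v_i^{[j]}=T^{-1}\sum_tf_{t+m}v_{i,t+j}$ is an average of martingale differences, with mean square at most $C/T$. ∎

#### Proof of Theorem 1(i)

The fourth-moment bound gives $\tau^2\le M/B$. Taking $B=\eta^{-1/2}$ in Lemma 2(a), the matrices $E_k=W\mathcal N_k$ satisfy

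$$\|E_k\|^2=O_p(\rho).\tag{A-8}$$

Let $G=WF_0$. By (A-2), the matrix in Step 3 is $XX'$ with $X=GA'+E_0$. Assumption 2(i) and Lemma 1 give

$$G'G=F_0'F_0-F_0'(I-W^2)F_0=I_q+O_p(\eta).\tag{A-9}$$

By Weyl's inequality for singular values, eigenvalue $q+1$ of $XX'$ is $O_p(\rho)=o_p(\zeta)$. If $q\ge1$, eigenvalue $q$ is at least $1/M-o_p(1)$. This proves (i). From now on we work on the event $\hat q=q$, with $q\ge1$.

#### Proof of Theorem 1(ii)

Let $\Omega$ be the diagonal matrix of the $q$ largest eigenvalues. Both $\|X\|$ and $\|\Omega^{-1}\|$ are $O_p(1)$. The identity $U=XX'U\Omega^{-1}$ gives $U=GQ+\Delta$, where

$$Q=A'X'U\Omega^{-1},\qquad \Delta=E_0X'U\Omega^{-1}=(E_0AG'+E_0E_0')U\Omega^{-1}.\tag{A-10}$$

Here $Q=O_p(1)$. By Lemma 2(b) and (A-8), $\|\Delta\|=O_p(\rho)$. From $U'U=I_q$ and (A-9) we get $Q'Q=I_q+o_p(1)$. Therefore $G=(U-\Delta)Q^{-1}$, and $\|(I-UU')G\|=O_p(\rho)$.

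The matrix $R_0=U'G$ satisfies

$$R_0'R_0=G'G-G'(I-UU')G=I_q+O_p(\eta+\varepsilon^2).$$

Let $R$ be the orthogonal factor in its polar decomposition. Then $\|R-R_0\|=O_p(\eta+\varepsilon^2)$, and

$$\|UR-F_0\|\le\|R-R_0\|+\|(I-UU')G\|+\|(I-W)F_0\|=O_p(\rho).$$

The left side of (ii) equals $\|UR-F_0\|_F^2$, which proves (ii).

#### Proof of Theorem 1(iii)–(iv)

By (A-2),

$$\hat\theta_{ik}-R\theta_{ik}=(R_0-R)\theta_{ik}+\sum_{m=1}^kU'WF_m\theta_{i,k-m}+U'Wn_i .\tag{A-11}$$

Let $B$ be arbitrary. The first term is $O_p(\xi)$ uniformly in $i$. For the second, (A-10) gives

$$U'WF_m=Q'\{F_0'F_m-F_0'(I-W^2)F_m\}+\Omega^{-1}U'X\,\mathcal N_0'W^2F_m .$$

For $m\ge1$, $F_0'F_m$ is an average of martingale differences and is $O_p(T^{-1/2})$. Lemma 1 gives $F_0'(I-W^2)F_m=O_p(\eta)$. With Lemma 2(c), it follows that $U'WF_m=O_p(\xi)$.

The root mean square over $i$ of the third term is

$$\|E_k'U\|_F\le\sqrt q\,\big(\|\mathcal N_k'W^2F_0\|\|Q\|+\|E_k\|\|\Delta\|\big).$$

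The first product is $O_p(\xi)$ by Lemma 2(c). So is the second, because $\|E_k\|\varepsilon=O_p(\varepsilon)$ by (A-8) and $\|E_k\|\sqrt\eta=O_p(\xi)$ by Lemma 2(a). Thus

$$\mathrm{avg}_i\|\hat\theta_{ik}-R\theta_{ik}\|^2=O_p(B\eta^2+\tau^2+\varepsilon^2).$$

The choice $B=1/\eta$ gives the first bound in (iii). Under the exponential moment condition,

$$\tau^2\le\sup_{i,t}\{Ev_{it}^4\,\mathrm{Prob}(v_{it}^2>B)\}^{1/2}\le Me^{-\sqrt B/(2M)},$$

and $B=(2M\log T)^2$ gives the sharper bound.

For a single series, only the last term of (A-11) needs a new argument. We have $\|n_i\|=O_p(1)$ and $\|WUR-F_0\|=O_p(\rho)$. Also $\|F_0'n_i\|=O_p(\eta+\varepsilon)$, by (A-4), (A-6), Lemma 1 and the martingale bound at the end of Lemma 2. Hence $\|U'Wn_i\|=O_p(\rho)$.

Finally,

$$\hat\chi_{it}-\chi_{it}=\sum_{k<h}\big\{(\hat\theta_{ik}-R\theta_{ik})'\hat f_{t-k}+(R\theta_{ik})'(\hat f_{t-k}-Rf_{t-k})\big\}.$$

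Since $T^{-1}\sum_t\|\hat f_t\|^2=q$, part (iv) follows from (ii) and (iii). ∎

### A.2 Proof of Proposition 1

Take $s=\lfloor p/2\rfloor$ and $b_l$ proportional to $\|C_l\|$. Assumption 2(iii) holds because $\beta_{i0}=C(0)'\lambda_i$.

Let $\Sigma=\mathrm{avg}_i\,\lambda_i\lambda_i'$. For a matrix polynomial $D(L)$ whose coefficient norms sum to $d$, put

$$g_{it}=D(L)\Sigma^{-1}\lambda_i\{\phi_i(L)y_{it}-\mu_i\}.$$

This has the form required in Assumption 2(iv) once $\deg D+\max_i\deg\phi_i\le s$. It satisfies $E\|g_{it}\|^2+\|\gamma_i\|_F^2=O(d^2)$. By Assumption 3(ii), $\mathrm{avg}_i\,g_{it}-D(L)\Phi_t$ has mean square $O(d^2/N)$.

In case (i), take $D(L)=\{C(0)'C(0)\}^{-1}C(0)'A(L)$, so that $D(L)\Phi_t=f_t$. The $b_l$ decay geometrically, so $\sum_{l\ge s}b_l=O(T^{-1/2})$.

In case (ii), there is a sequence of polynomials along which $\delta^2=E\|f_t-D(L)\Phi_t\|^2\to0$. Move along it so slowly that the degree condition holds and $d^2(\eta+1/N)\to0$. Then take

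$$\varepsilon^2=\frac1N+\frac1T+\delta^2+d^2\Big(\eta+\frac1N\Big)+\Big(\sum_{l\ge s}b_l\Big)^2 .\qquad∎$$

### A.3 Proof of Theorem 2

It suffices to prove the bound separately for each of its two terms.

#### The term $1/N$

Let $y_{it}=f_t+v_{it}$, with all shocks and errors independent $N(0,1)$. Given the data, $(f_1,\dots,f_T)$ is Gaussian with covariance $I_T/(N+1)$. A spherical Gaussian gives a ball the most probability when the ball is centered at the mean. The loss is therefore below $1/\{4(N+1)\}$ with probability at most $2\,\mathrm{Prob}(\chi_T^2\le T/4)$, which tends to zero.

#### The term $1/\sqrt T$: a mixture of admissible models

Let $n=\lceil\sqrt T\rceil$. Choose $2n$ distinct multiples of $2\pi/T$ in $(0,\pi)$, labeled $\omega_{jb}$ for $j\le n$ and $b\in\{0,1\}$. A *wave* of frequency $\omega$ is the sequence $\cos\omega t$ or $\sin\omega t$, each with probability $1/2$. Its mean is $(\cos\omega t+\sin\omega t)/2$. Its uncentered second moments are $\cos(\omega(t-t'))/2$, which depend only on $t-t'$.

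Draw the following independently: $\sigma$ uniform on $\{0,1\}^n$; i.i.d. $N(0,1)$ shocks $f_t$; and sequences $d_1,\dots,d_N$. Each $d_i$ is the sum of a Poisson(2.2) number of independent waves, with frequencies uniform on the $2n$ values. Set

$$y_{it}=f_t+0.1\,m_\sigma(t)+d_{it}-Ed_{it},\qquad m_\sigma(t)=\frac1{2n}\sum_{j=1}^n(\cos\omega_{j\sigma_j}t+\sin\omega_{j\sigma_j}t).\tag{A-12}$$

Call a wave *selected* if its frequency is one of the $\omega_{j\sigma_j}$. Given $\sigma$, a selected wave has mean $m_\sigma$, and the numbers of selected and unselected waves in $d_i$ are independent Poisson(1.1). Using further randomization, independently across $i$, split the number of selected waves as $J+J^*$, with

$$\mathrm{Prob}(J=1,J^*=r)=0.045,\qquad \mathrm{Prob}(J=2,J^*=r)=0.0025\qquad(r=0,2),$$

and $J=0$ otherwise. This is possible because the Poisson(1.1) probabilities of $1,2,3,4$ exceed $0.36$, $0.20$, $0.07$ and $0.02$. We claim that

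$$E(J^*|J)=E\{J^*(J^*-1)|J\}=1.\tag{A-13}$$

This is immediate for $J=1,2$. Since $EJ=0.1$, we have $EJ^*=1$, which gives the first equality for $J=0$. Since $EJ(J-1)=0.01$ and $EJJ^*=0.1$, we have $EJ^*(J^*-1)=1.21-0.01-0.2=1$, which gives the second.

Let $\delta_i$ be the sum of the first $J$ selected waves of series $i$, and let $u_i=d_i-\delta_i$. Now condition on $\vartheta$, which consists of $\sigma$ and the lists of waves in $\delta_1,\dots,\delta_N$.

By (A-13), the number of selected waves in $u_i$ has variance equal to its mean. The same is true of the independent number of unselected waves. For a random sum with this property, the covariance matrix is the mean count times the uncentered second-moment matrix of one term. Hence $u_i$ has stationary autocovariances given $\vartheta$. Its conditional mean is $Ed_i-0.1m_\sigma$, so (A-12) becomes

$$y_{it}=\delta_{it}+f_t+\{u_{it}-E(u_{it}|\vartheta)\}.$$

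Let $\phi_i(L)$ be the product of $1-2\cos(\omega)L+L^2$ over the at most two waves in $\delta_i$. Then (1) holds with $\mu_i=0$, $\sum_l\beta_{il}L^l=\phi_i(L)$ and $v_{it}=\phi_i(L)\{u_{it}-E(u_{it}|\vartheta)\}$.

Given $\vartheta$, these errors have mean zero, are covariance stationary, and are independent of each other and of the shocks. Also $|v_{it}|\le16(\nu_i+2.2)$, where $\nu_i$ is the number of waves in $d_i$. The exponential moments are uniformly bounded because each value of $J$ has probability at least $0.005$.

Call $\vartheta$ *good* if the number $N_0$ of series with $J=0$ is at least $N/2$. For good $\vartheta$, Assumption 2(iv) holds with $g_{it}=(N/N_0)y_{it}$ for those series and $g_{it}=0$ for the others. So all the assumptions hold with a universal $M$. Since $\mathrm{Prob}(J\ne0)=0.095$, Markov's inequality shows that $\vartheta$ is good with probability at least $0.81$.

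#### The term $1/\sqrt T$: the information in the data

The data are a function of the $d_i$ and of $\psi_t=f_t+0.1m_\sigma(t)$ for $-T<t\le2T$. Put $\kappa^2=T/(400n^2)\le1/400$, and let $\mathrm{Ham}$ denote Hamming distance. By orthogonality of the Fourier frequencies, over any $T$ consecutive dates,

$$\sum_t\{0.1m_\sigma(t)\}^2=n\kappa^2,\qquad \sum_t\{0.1m_\sigma(t)-0.1m_{\sigma'}(t)\}^2=2\kappa^2\,\mathrm{Ham}(\sigma,\sigma').$$

Let $\tilde\sigma$ minimize $\sum_{t=1}^T\{\psi_t-\tilde f_t-0.1m_{\sigma'}(t)\}^2$ over $\sigma'$. If $\sum_{t=1}^T(\tilde f_t-f_t)^2\le n\kappa^2/8$, the triangle inequality implies the event $\mathcal E=\{\mathrm{Ham}(\tilde\sigma,\sigma)\le n/4\}$.

We bound the probability of $\mathcal E$ by Fano's argument. Compare the law $\mathbb P$ of $(\sigma,\psi,d)$ with the law $\mathbb Q$ under which $\psi$ is standard Gaussian noise independent of $(\sigma,d)$. Their Kullback–Leibler divergence is $3n\kappa^2/2\le3n/800$. Hoeffding's inequality gives $\mathbb Q(\mathcal E)\le e^{-n/8}$. By the data-processing inequality,

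$$3n/800\ge\mathbb P(\mathcal E)\,n/8-\log2,$$

so $\mathbb P(\mathcal E)\le0.03+o(1)$. The same argument applies to $-\tilde f$.

With probability at least $0.81-0.06-o(1)$, then, $\vartheta$ is good and the loss exceeds $n\kappa^2/(8T)=1/(3200n)$. For large $T$ there is therefore a good $\vartheta$ under which this loss is exceeded with probability at least $1/2$. ∎

### A.4 Proof of Theorem 3

Drop the index $i$. Let $\Pi(j,m)$ be the projection onto the span of the deterministic regressors and the $m$ vectors $(y_{1-l},\dots,y_{T-l})'$ with $j\le l<j+m$.

Two sequences with the same $a(L)y$ differ by a solution of $a(L)d=0$, and every shift of that solution is among the deterministic regressors. So $\Pi(0,m)$ is a function of the sequence $a(L)y$, and $\Pi(j,m)$ is the same function of that sequence shifted by $j$. By stationarity, $Q_m=E\,\Pi(j,m)$ does not depend on $j$.

The vector $u_p$ lies in the range of $\Pi(0,p+h)$ and is orthogonal to the range of $\Pi(h,p)$, which is a subspace of it. Hence $u_pu_p'\preceq\Pi(0,p+h)-\Pi(h,p)$. For every $P$,

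$$\sum_{p<P}E(u_pu_p')\preceq\sum_{p<P}(Q_{p+h}-Q_p)=\sum_{j<h}(Q_{P+j}-Q_j)\preceq hI_T .$$

For the second claim we use the matrix Chernoff bound of Tropp (2012, Section 5). For independent $T\times T$ matrices with $0\preceq X_i\preceq I_T$, it gives

$$\mathrm{Prob}\Big\{\Big\|\sum_iX_i\Big\|\ge x\Big\}\le T\exp\Big\{(e-1)\Big\|\sum_iEX_i\Big\|-x\Big\}.$$

Take $X_i=P^{-1}\sum_{p<P}u_{ip}u_{ip}'$ and $x=2Nh/P+\log(T/\alpha)$. ∎
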